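\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathrm D}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\REnd}{\mathrm R\mathcal{E}nd}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

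\title[Reconstruction by traces]{Reconstruction of Fano manifolds from exceptional sheaf orthogonals: a proof by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14J45.}
\keywords{Derived categories, Fano manifolds, exceptional sheaves, categorical Torelli theorem.}

\begin{document}

\begin{abstract}
We give a short proof of Ma's theorem that a complex Fano manifold of
dimension at least three with very ample anticanonical bundle is
determined by the orthogonal to any exceptional coherent sheaf.
A trace computation on projected skyscraper sheaves locates the points
of the anticanonical model directly. It replaces the reconstruction of
the dg categories of anticanonical divisors and the use of projective
duality.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bondal and Orlov \cite{BO}, a Fano manifold $X$ can be
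recovered from $\Db(X)$. Suppose that $\cE_X$ is an exceptional coherent
sheaf on $X$, meaning that $\RHom(\cE_X,\cE_X)=\C$. The structure sheaf
is an example. Then
\[
 \Db(X)=\langle\cE_X^\perp,\cE_X\rangle,\qquad
 \cE_X^\perp=\{F\in\Db(X)\mid\RHom(\cE_X,F)=0\},
\]
and one can try to recover $X$ from the first component alone. The
guiding problem is a conjecture of Perry; see
\cite[Conjecture 1.4]{LZ}.

\begin{conjecture}\label{conj:perry}
A complex Fano manifold $X$ is determined, among Fano manifolds, by the
dg category $\OO_X^\perp$.
\end{conjecture}

The purpose of this paper is to give a simpler proof of the following
result of Ma.

\begin{theorem}[{\cite[Theorem 1.2]{Ma}}]\label{thm:main}
Suppose that $X$ and $Y$ are smooth complex Fano manifolds, each of
dimension at least three, and that $\omega_X^{-1}$ and $\omega_Y^{-1}$
are very ample. If there are exceptional coherent sheaves $\cE_X$ on $X$
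and $\cE_Y$ on $Y$ and an equivalence $\cE_X^\perp\simeq\cE_Y^\perp$ of
Fourier--Mukai type, then $X\simeq Y$.
\end{theorem}

The sheaves need not be locally free, and they may have rank zero.

The proof goes as follows. The equivalence preserves the dimension $n$
and identifies the two spaces of anticanonical sections
(Section \ref{sec:sections}). A general point $x\in X$ thus gives a
hyperplane $H\subset H^0(Y,\omega_Y^{-1})$, and it is enough to show that
$H$ has a base point on $Y$. Project $\OO_x$ to $\cE_X^\perp$ and carry
it to an object $F$ on $Y$. Tangent vectors at $x$ and Serre duality
produce $n$ morphisms $\omega_Y^{-1}\otimes F\to F[1]$ whose product has
nonzero trace. On the other hand, Lemma \ref{lem:trace} shows that this
trace is zero if $H$ has no base point. The reason is that such an $H$
has dimension at least $n+1$, so that $n$ linear forms on it have a
common nonzero solution.

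All functors are derived. We write $\Hom^k(A,B)=\Hom(A,B[k])$ and omit
shifts from the names of morphisms. An equivalence of Fourier--Mukai type
is the restriction of a Fourier--Mukai functor, so it lifts to the
standard dg enhancements. For enhanced functors $f$ and $g$, we denote by
$\Nat(f,g)$ the derived complex of natural transformations. Enhancements
occur only in Section \ref{sec:sections}, through two standard facts.
First, for $X$ smooth and projective, enhanced endofunctors of $\Db(X)$
correspond to kernels in $\Db(X\times X)$, and $\Nat$ corresponds to
$\RHom$ \cite[Theorem 8.15]{Toen}. Second, an admissible subcategory of
$\Db(X)$ has a Serre functor \cite{BK}; it is represented by the linear
dual of the diagonal bimodule, and hence commutes with enhanced
equivalences.

\subsection{Related Work}
Besides Ma's proof, there is an independent one by Lin and Zhang for
sheaves of positive rank \cite[Theorem 1.5 and Corollary 1.6]{LZ}. Their
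paper also treats many finite anticanonical morphisms, and orthogonal
collections of sheaves. The two proofs follow the same route. They bound
the natural transformations from the identity to all negative powers of
the Serre functor. An obstruction theory for dg or $A_\infty$ algebras and
a generation statement then recover the categories of perfect complexes
on anticanonical divisors. Homological smoothness picks out the singular
divisors, and biduality returns the variety. Lin and Zhang have a more
direct argument as well, but it needs a bound on the degrees of the
equations \cite[Theorem 1.8]{LZ}.

We keep only the beginning of this route, namely the computation for the
first power of the inverse Serre functor and the resulting invariance of
the dimension. These are taken from \cite[Section 2]{Ma} and \cite{LZ},
and the kernel method goes back to Pirozhkov's work on hypersurfaces
\cite{Pirozhkov}. We prove them again in Section \ref{sec:sections}. The
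two lemmas of Section \ref{sec:base}, which take place in the ordinary
derived category, replace all the other steps.

The idea of following skyscraper sheaves through an equivalence comes
from \cite{BO}. Lemma \ref{lem:trace} was suggested by Murfet's residue
formula \cite{Murfet}, which expresses the Serre trace of a singularity
category through null-homotopies of a system of parameters. That formula
is not used in the proof.

\subsection{AI Disclosure}
The argument and the text were produced by Claude, an AI system.

\section{Anticanonical sections}\label{sec:sections}

Let $X$ be a Fano manifold of dimension $n\ge3$ with an exceptional
coherent sheaf $\cE$. Put $L=\omega_X^{-1}$ and $\cA=\cE^\perp$. We add
subscripts when two manifolds are present. The inclusion
$\iota\colon\cA\to\Db(X)$ has a left adjoint $q$, and $Q=\iota q$ sits in
a triangle
\begin{equation}\label{eq:Q}
 \Pi\longrightarrow\id\longrightarrow Q,\qquad
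 \Pi=\RHom(\cE,-)\otimes\cE .
\end{equation}
Thus $Q\cE=0$, and
\begin{equation}\label{eq:adj}
 \RHom(QB,A)=\RHom(B,A)\qquad(A\in\cA,\ B\in\Db(X)).
\end{equation}
There are no negative extensions between sheaves, so \eqref{eq:Q} also
shows that $Q$ sends every sheaf into $\D^{\ge-1}$.

For $F\in\cA$, set $rF=Q(L\otimes F)$, and let
$u\colon L\otimes F\to rF$ be the canonical morphism. By \eqref{eq:adj}
and Serre duality, $\RHom(rF,A)\simeq\RHom(A,F)^\vee[-n]$ for $A\in\cA$.
Hence
\[
 r\simeq S_{\cA}^{-1}[n],
\]
where $S_\cA$ is the Serre functor. In particular $r$ is an
autoequivalence of $\cA$. Each $s\in H^0(X,L)$ gives an enhanced natural
transformation $a_s\colon\id_\cA\to r$, with components
\[
 a_s\colon F\xrightarrow{\ s\ }L\otimes F\xrightarrow{\ u\ }rF .
\]

\begin{lemma}\label{lem:sections}
The complex $\Nat(\id_\cA,r)$ has no negative cohomology, and
$s\mapsto a_s$ is an isomorphism from $H^0(X,L)$ onto its zeroth
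cohomology.
\end{lemma}

\begin{proof}
Let $T=L\otimes-$. Since $q$ is left adjoint to the fully faithful
functor $\iota$, restriction to $\cA$ gives
\[
 \Nat(\id,QTQ)=\Nat(\id,\iota rq)\simeq\Nat(\iota,\iota r)
 \simeq\Nat(\id_\cA,r).
\]
It takes the composite $\id\xrightarrow{s}T\to QT\to QTQ$ to $a_s$. If
$\Delta$ is the diagonal embedding, then
$\Nat(\id,T)=\RHom(\Delta_*\OO_X,\Delta_*L)$ lies in $\D^{\ge0}$ and has
zeroth cohomology $H^0(X,L)$. The fibres of $T\to QT$ and of
$QT\to QTQ$ are
\[
 \Pi T=\RHom(L^{-1}\otimes\cE,-)\otimes\cE,\qquad
 QT\Pi=\RHom(\cE,-)\otimes Q(L\otimes\cE).
\]
So it suffices to show that $\Nat(\id,-)$ sends both into $\D^{\ge2}$.

Each has kernel $B^\vee\boxtimes C$, where $B$ is a sheaf and
$C\in\D^{\ge-1}$. Since $\Delta^!=L\otimes\Delta^*(-)[-n]$, we get
\[
 \RHom(\Delta_*\OO_X,B^\vee\boxtimes C)\simeq\RHom(B,L\otimes C)[-n]
 \in\D^{\ge n-1}\subset\D^{\ge2}.\qedhere
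\]
\end{proof}

\begin{corollary}\label{cor:sections}
Let $\Phi\colon\cA_X\to\cA_Y$ be an equivalence as in
Theorem \ref{thm:main}. Then $\dim X=\dim Y$. Moreover, there are
isomorphisms $\Phi r_X\simeq r_Y\Phi$ and
$\varphi\colon H^0(X,L_X)\to H^0(Y,L_Y)$, the latter linear, such that
$\Phi$ takes $a_s\colon P\to r_XP$ to
$a_{\varphi(s)}\colon\Phi P\to r_Y\Phi P$ for all $s$ and all
$P\in\cA_X$.
\end{corollary}

\begin{proof}
On each manifold $H^0(L)\ne0$. By Lemma \ref{lem:sections}, the dimension
is then the lowest degree in which $\Nat(\id_\cA,S_\cA^{-1})$ has
cohomology. As $\Phi$ commutes with Serre functors, the dimensions agree,
and therefore $\Phi r_X\simeq r_Y\Phi$. This identifies
$\Nat(\id,r_X)$ with $\Nat(\id,r_Y)$, and we take for $\varphi$ the
induced map on $H^0$.
\end{proof}

\section{Anticanonical base points}\label{sec:base}

We first record how a general point of $X$ looks from inside $\cA$.

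\begin{lemma}\label{lem:point}
Let $x\in X$ be a closed point near which $\cE$ is free, possibly of rank
zero. Then $P=Q\OO_x$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Hom(P,P)=\C$, and $\xi_1\cdots\xi_{n-1}\ne0$ for some
$\xi_1,\dots,\xi_{n-1}\in\Hom^1(P,P)$.
\item $\Hom^{-1}(P,rP)=0$.
\item If $s\in H^0(X,L)$ vanishes at $x$, then $a_s\colon P\to rP$ is
zero.
\item If $t\in H^0(X,L)$ does not vanish at $x$, then every morphism
$P\to P[1]$ factors through $a_t\colon P\to rP$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $x$, the complex $W=\RHom(\cE,\OO_x)$ is concentrated in
degree $0$, and $\RHom(\OO_x,\cE)$ is concentrated in degree $n$. We use
the triangle
\begin{equation}\label{eq:P}
 W\otimes\cE\longrightarrow\OO_x\longrightarrow P .
\end{equation}

(i) The functor $Q$ induces maps
\[
 \textstyle\bigwedge^kT_xX=\Hom^k(\OO_x,\OO_x)\longrightarrow
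 \Hom^k(P,P)=\Hom^k(\OO_x,P)
\]
that respect products. By \eqref{eq:P}, they are bijective for $k\le n-2$
and injective for $k=n-1$. Take for the $\xi_i$ the images of $n-1$
independent tangent vectors.

(ii) There is a triangle $W'\otimes\cE\to L\otimes P\to rP$ with
$W'=\RHom(\cE,L\otimes P)$. Here $W'\in\D^{\ge-1}$ because
$P\in\D^{\ge-1}$. So $\RHom(\OO_x,W'\otimes\cE)\in\D^{\ge n-1}$, and this
complex has no cohomology in degree $0$. Also
$\Hom^{-1}(\OO_x,L\otimes P)\simeq\Hom^{-1}(\OO_x,P)=0$ by the proof
of (i). Hence $\Hom^{-1}(P,rP)=\Hom^{-1}(\OO_x,rP)=0$.

(iii) The composite $\OO_x\to P\xrightarrow{s}L\otimes P$ factors through
$s\colon\OO_x\to L\otimes\OO_x$, which is zero. So $a_s$ vanishes in
$\Hom(\OO_x,rP)=\Hom(P,rP)$.

(iv) Let $K$ be the cone of $t\colon\OO_X\to L$. Then $K\otimes\OO_x=0$,
so \eqref{eq:P} gives $K\otimes P[-1]\simeq W\otimes K\otimes\cE$. Since
$Q\cE=0$, we have $Q(K\otimes\cE)\simeq Q(L\otimes\cE)$. Applying $Q$ to
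$K\otimes P[-1]\to P\to L\otimes P$ therefore gives a triangle
\[
 W\otimes Q(L\otimes\cE)\longrightarrow P\xrightarrow{\ a_t\ }rP .
\]
By \eqref{eq:adj}, it remains to check that $\Hom^1(L\otimes\cE,P)=0$.
This follows from \eqref{eq:P}, because $\Hom^1(L\otimes\cE,\OO_x)=0$
and, as $n\ge3$,
\[
 \Hom^2(L\otimes\cE,\cE)\simeq\Hom^{n-2}(\cE,\cE)^\vee=0.\qedhere
\]
\end{proof}

Next we recall the trace. Let $Y$ be a smooth connected complex
projective variety, and let $N,F\in\Db(Y)$. A morphism
$f\colon N\otimes F\to F[k]$ is the same as a morphism $N\to\REnd(F)[k]$.
Composing with the trace $\REnd(F)\to\OO_Y$ gives
\[
 \tr(f)\colon N\longrightarrow\OO_Y[k],
\]
naturally in $N$. The product of $f$ with
$f'\colon N'\otimes F\to F[k']$ is
\[
 ff'=f\circ(1_N\otimes f')\colon N\otimes N'\otimes F\longrightarrow F[k+k'].
\]
For a closed point $y$, let $F_y$ be the cohomology of the derived fibre
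of $F$, a finite-dimensional graded vector space. If $N$ is a vector
bundle and $k=0$, then each $v\in N_y$ gives a degree-zero endomorphism
$f(v)$ of $F_y$. The value of $\tr(f)$ on $v$ is the supertrace of
$f(v)$, that is, the alternating sum of its traces on the graded pieces.

The following lemma is the main step. It involves no exceptional sheaf,
and the line bundle $L$ and the integer $n\ge1$ may be arbitrary.

\begin{lemma}\label{lem:trace}
Let $L$ be a line bundle on $Y$, and let $H\subset H^0(Y,L)$ be a
subspace without base points such that $\dim H>n$. Let
$u\colon L\otimes F\to G$ be a morphism in $\Db(Y)$ satisfying
\begin{equation}\label{eq:hyp}
 \Hom(L\otimes F,G)=\C u,\qquad \Hom^{-1}(F,G)=0,\qquad
 u\circ s=0\ \text{ for all }s\in H.
\end{equation}
Then, for any $b_1,\dots,b_n\colon G\to F[1]$, the morphisms
$\eta_i=b_i\circ u$ satisfy
\[
 \tr(\eta_1\cdots\eta_n)=0\quad\text{in }H^n(Y,L^{-n}).
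\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to a map of vector bundles.}
Since $H$ has no base point, there is an exact sequence of vector bundles
\[
 0\longrightarrow M\longrightarrow H\otimes\OO_Y
 \xrightarrow{\ \ev\ }L\longrightarrow0 .
\]
Let $e\colon L\to M[1]$ be its class. The last condition in
\eqref{eq:hyp} says that $u\circ(\ev\otimes1_F)=0$, so
\[
 u=h\circ(e\otimes1_F)\quad\text{for some }
 h\colon M\otimes F\to G[-1].
\]
Put $\phi_i=b_i\circ h\colon M\otimes F\to F$, and consider the map of
vector bundles
\[
 \tau=\tr(\phi_1\cdots\phi_n)\colon M^{\otimes n}\longrightarrow\OO_Y .
\]
As $\eta_i=\phi_i\circ(e\otimes1_F)$, naturality of the trace gives
$\tr(\eta_1\cdots\eta_n)=\pm\,\tau\circ e^{\otimes n}$. The composite of
$e$ with $M\to H\otimes\OO_Y$ is zero. So it is enough to show that
$\tau$ factors through the inclusion
$M^{\otimes n}\to H^{\otimes n}\otimes\OO_Y$.

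\smallskip\noindent
\emph{Step 2: A quadratic relation.}
We claim that there are linear forms $c_1,\dots,c_n\in H^\vee$ such that
\begin{equation}\label{eq:relation}
 \phi_j(v)\,\phi_i(v)=c_i(v)\,\phi_j(v)
\end{equation}
on $F_y$, for all $i,j$, all closed points $y$, and all
$v\in M_y\subset H$.

Write $S^2$ for the symmetric tensors in a tensor square. Each
$c\in H^\vee$ gives a commutative diagram
\[
\begin{tikzcd}[column sep=large]
0\arrow[r]&S^2M\arrow[r]\arrow[d,"c\otimes1"]
 &S^2H\otimes\OO_Y\arrow[r,"1\otimes\ev"]\arrow[d,"c\otimes1"]
 &H\otimes L\arrow[r]\arrow[d,"c\otimes1"]&0\\
0\arrow[r]&M\arrow[r]&H\otimes\OO_Y\arrow[r,"\ev"]&L\arrow[r]&0.
\end{tikzcd}
\]
The top row is exact on each fibre: a symmetric tensor in $H\otimes M_y$
lies in $M_y\otimes M_y$, and $\dim S^2H-\dim S^2M_y=\dim H$. Since
$\Hom^{-1}(F,G)=0$, the connecting map of this row,
\[
 \Hom^{-1}(S^2M\otimes F,G)\longrightarrow
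 \Hom(H\otimes L\otimes F,G)=H^\vee\otimes\C u,
\]
is injective. By the diagram, it sends $h\circ(c\otimes1\otimes1_F)$ to
$c\otimes u$, and these elements exhaust the target. Hence every morphism
$S^2M\otimes F\to G[-1]$ equals $h\circ(c\otimes1\otimes1_F)$ for some
$c$.

Apply this to the restriction of $h\circ(1_M\otimes\phi_i)$ to
$S^2M\otimes F$, and call the resulting form $c_i$. Evaluation at
$v\otimes v$ gives $h(v)\phi_i(v)=c_i(v)h(v)$. Composing with $b_j$
proves \eqref{eq:relation}.

\smallskip\noindent
\emph{Step 3: The trace has constant coefficients.}
Because $\dim H>n$, some nonzero $s_0\in H$ is killed by all the $c_i$.
Thus the $c_i$ are linear forms on $\bar H=H/\C s_0$. Let $\Lambda$ be the
associative unital $\C$-algebra generated by symbols $z_i(v)$, for
$1\le i\le n$ and depending linearly on $v\in\bar H$, subject to
\[
 z_j(v)\,z_i(v)=c_i(v)\,z_j(v).
\]
This algebra is finite-dimensional. Indeed, modulo the span of shorter
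words, a word $z_{i_1}(v_1)\cdots z_{i_k}(v_k)$ is multilinear in
$v_1,\dots,v_k$ and vanishes when two adjacent arguments agree. It is
therefore alternating, and so it vanishes when $k>\dim\bar H$.

On the dense open set $U=\{s_0\ne0\}$, the map $M\to\bar H\otimes\OO_Y$
is an isomorphism. Use it to trivialize $M|_U$. By \eqref{eq:relation},
the rule $z_i(v)\mapsto\phi_i(v)$ makes $F_y$ a graded module over the
same algebra $\Lambda$ for every $y\in U$.

Fix $v_1,\dots,v_n\in\bar H$. The regular function
$\tau(v_1\otimes\cdots\otimes v_n)$ on $U$ sends $y$ to the supertrace on
$F_y$ of
\[
 w=z_1(v_1)\cdots z_n(v_n)\in\Lambda .
\]
Since $\Lambda$ is finite-dimensional, $w$ is annihilated by a nonzero
polynomial, and each of these supertraces is an integer combination of
its roots. A regular function on an irreducible complex variety that
takes only countably many values is constant. So there is a linear form
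$\lambda$ on $\bar H^{\otimes n}$ such that $\tau$ agrees on $U$ with
\[
 M^{\otimes n}\longrightarrow H^{\otimes n}\otimes\OO_Y\longrightarrow
 \bar H^{\otimes n}\otimes\OO_Y\xrightarrow{\ \lambda\ }\OO_Y .
\]
Two maps of vector bundles that agree on $U$ agree on $Y$. This is the
factorization required in Step 1.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi\colon\cA_X\to\cA_Y$ be the equivalence. Corollary
\ref{cor:sections} gives a common dimension $n$ and an isomorphism
$\varphi$ of the spaces of sections. Let $x$ be a closed point of the
dense open set $X^\circ$ on which $\cE_X$ is locally free, and consider
the hyperplane
\[
 H=\varphi\bigl(\{s\in H^0(X,L_X)\mid s(x)=0\}\bigr)\subset H^0(Y,L_Y).
\]
We claim that $H$ has a base point on $Y$.

Put $F=\Phi(Q\OO_x)$ and $G=r_YF$, and let $u\colon L_Y\otimes F\to G$ be
the canonical morphism. By Corollary \ref{cor:sections}, the four
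properties in Lemma \ref{lem:point} pass to $F$, with $H$ in the role of
the sections vanishing at $x$. By \eqref{eq:adj} and (i),
\[
 \Hom(L_Y\otimes F,G)=\Hom(r_YF,r_YF)\simeq\Hom(F,F)=\C,
\]
and $u$ corresponds to the identity. Together with (ii) and (iii), this
shows that $u$ satisfies \eqref{eq:hyp}.

By (i), there are $\xi_1,\dots,\xi_{n-1}\in\Hom^1(F,F)$ with nonzero
product. The trace form identifies $\REnd(F)$ with its dual, so by Serre
duality the pairing
\[
 \Hom^{n-1}(F,F)\times\Hom^1(L_Y\otimes F,F)\longrightarrow
 H^n(Y,\omega_Y),\qquad(\xi,\eta)\longmapsto\tr(\xi\eta),
\]
is perfect. Choose $\eta_n$ with $\tr(\xi_1\cdots\xi_{n-1}\eta_n)\ne0$.
By \eqref{eq:adj}, $\eta_n=b_n\circ u$ for some $b_n\colon G\to F[1]$.
Now pick $t\in H^0(Y,L_Y)\setminus H$. For $i<n$, property (iv) gives
$\xi_i=b_i\circ u\circ t$ for some $b_i\colon G\to F[1]$. With
$\eta_i=b_i\circ u$, we obtain
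\[
 t^{n-1}\cdot\tr(\eta_1\cdots\eta_n)=\tr(\xi_1\cdots\xi_{n-1}\eta_n)\ne0 .
\]
If $H$ had no base point, then $\dim H>n$, since any $n$ effective ample
divisors on $Y$ meet. Lemma \ref{lem:trace} would then give
$\tr(\eta_1\cdots\eta_n)=0$. This contradiction proves the claim.

The anticanonical morphism sends a point to the hyperplane of sections
vanishing there. By the claim, the projective isomorphism induced by
$\varphi$ therefore maps the anticanonical image of $X^\circ$, and hence
that of $X$, into the anticanonical image of $Y$. Both images are
irreducible projective varieties of dimension $n$, so they are
identified. As $L_X$ and $L_Y$ are very ample, $X\simeq Y$.
\end{proof}

\begin{remark}
The bound $n\ge3$ was needed in Lemma \ref{lem:sections} and in
Lemma \ref{lem:point}(iv). The theorem is false for quartic del Pezzo
surfaces; see \cite[Remark 4.1]{Ma}.
\end{remark}

\section{Further directions}

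Up to its last sentence, the proof uses only that $L_X$ and $L_Y$ are
ample and globally generated. Under this weaker assumption, it shows that
the anticanonical images of $X$ and $Y$ are projectively equivalent. If
both anticanonical morphisms are birational onto their images, then
$X\simeq Y$ follows by normalization. For morphisms of higher degree, Lin
and Zhang recover the covering when the sheaves have positive rank and
the dual of the image is a hypersurface \cite[Theorem 1.5]{LZ}.

\begin{question}
Can the traces above be localized at the individual base points of $H$,
in a way that recovers the covering without a hypothesis on the dual
variety?
\end{question}

A positive answer would prove Conjecture \ref{conj:perry} for pairs of
Fano manifolds of dimension at least three whose anticanonical systems
have no base points.

\end{document}
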